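\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\simq}{\sim_{\QQ}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\begin{document}

\title[On Fibrations Splitting a Conic Bundle]
{On Fibrations Splitting a Conic Bundle:\\
Sarkisov's Inequality in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
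Let $X\to\PP^2$ be a standard conic bundle with very general discriminant
curve $\Delta$ of degree at least $6$. We prove that every log Calabi--Yau
fibration $f\colon(W,D)\to\PP^2$ which factors rationally through $X$ satisfies
$K_W+D\simq f^*\OOO(a)$ with $4a\ge\deg(4K_{\PP^2}+\Delta)$, whatever the
dimension of $W$. In particular, if $\deg\Delta\ge12$, then none of the
varieties $X\times\PP^n$, and none of their covers, has a model of Fano type
over $\PP^2$. The proof rests on a codimension two analogue of the multiple
fiber term in Kodaira's formula.
\end{abstract}

\maketitle

\section*{Introduction}
We work over $\CC$. Conic bundles are among the possible outcomes of the Minimal
Model Program for a uniruled threefold, and much of their birational theory comes
from one computation. Let $\pi\colon X\to S$ be a standard conic bundle over a
surface, with discriminant $\Delta$. Then $\pi_*K_{X/S}^2\equiv-\Delta$. Hence for
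a movable divisor $D\equiv-K_{X/S}+\pi^*L$ the class $\pi_*D^2\equiv4L-\Delta$ is
effective. This inequality is the source of the condition on $4K_S+\Delta$ in
Sarkisov's rigidity theorem \cite{Sar}. The computation requires the fibers to be
curves, and it says nothing once $X$ is replaced by $X\times\PP^n$ or by another
variety dominating $X$. Our aim is to show that the inequality survives such a
replacement, with the same constant.

\begin{definition}\label{def}
Let $S$ be a smooth projective variety. A {\it log Calabi--Yau fibration} over $S$
is a surjective morphism $f\colon W\to S$ from a normal projective variety,
together with an effective $\QQ$-divisor $D$, such that
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $K_W+D\simq f^*(K_S+L)$ for a $\QQ$-divisor $L$ on $S$;
\item $(W,D)$ is log canonical over the generic point of $S$.
\end{enumerate}
We call $L$ the {\it height}. The fibers may be finite or disconnected. We say that
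$W$ {\it splits} a conic bundle $X\to S$ if there is a rational map
$W\dashrightarrow X$ over $S$.
\end{definition}

Locally over the base, fibrations of this kind appear in Prokhorov's study of
extremal contractions \cite{Pro}. They are given by good members of $|-nK_X|$ and
by the elliptic double covers attached to members of $|-2K_X|$. The conjecture on
the singularities of $S$ discussed there was proved by Mori and Prokhorov
\cite{MP}. We are concerned with the global problem.

\begin{question}\label{question}
Is every conic bundle over $\PP^2$ split by a variety of Fano type, or at least by a
log canonical Calabi--Yau pair, of sufficiently large dimension?
\end{question}

Cascini and Gongyo asked whether every rationally connected variety is birational to
a variety of Fano type \cite[Question 5.2]{CG}. Krylov found counterexamples
\cite{Kry}. Koll\'ar proved that a general conic bundle over $\PP^2$ with
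$\deg\Delta\ge19$ is not birational to a numerical Calabi--Yau pair \cite{Kol}.
Both use birational rigidity of $X$ itself, and Koll\'ar notes that his statement
fails for $X\times\PP^1$. For covers of degree two, Diller, Ji and Riedl showed that
there are no rational bisections when $\Delta$ is very general of degree at least
$18$ \cite{DJR}.

Our main result (Theorem~\ref{main}) is that for very general $\Delta\subset\PP^2$
of degree at least $6$, every log Calabi--Yau fibration splitting $X$ satisfies
$$
4\deg L\ge\deg\Delta .
$$
There is no restriction on the dimension, on the degree of the Stein factorization,
on the coefficients of $D$, or on the singularities of special fibers. This answers
Question~\ref{question} in the negative. It also bounds from below the Hodge degree
of all Calabi--Yau varieties over $\CC(\PP^2)$ which split the generic conic
(Corollary~\ref{hodge}). In Theorem~\ref{solid} we give a rationally connected
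fourfold for which varieties of Fano type are excluded over {\it all} birational
models of the base.

The map from $W$ to the base, or to a model of it, is always assumed to be a
morphism. We do not settle the corresponding problem for rational maps, which
contains Iskovskikh's conjecture that general conic bundles of large degree are not
unirational (see \cite{DJR}).

The main tool is Theorem~\ref{key}. It says that a fiber of multiplicity $\mu$ over
an isolated point of a surface contributes $1-1/\mu$ to the height, just as a multiple
fiber over a curve does. We apply it after degenerating $\Delta$ to a union of lines.
The use of nodes of $\Delta$ as obstructions to local sections comes from Koll\'ar's
treatment of double sections \cite[Lemma 16, Corollary 17]{Kol}. Degenerations of
conic bundles to ones with reducible discriminant were used, for stable rationality,
by Hassett, Kresch and Tschinkel \cite{HKT}.

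\section{Preliminary results}
We follow the terminology of \cite{KM}. The divisor $D$ of a {\it sub-pair} $(W,D)$
may have negative coefficients. Two sub-pairs are {\it crepant birational} if their
log canonical divisors have the same pull-back to a common resolution.

The first statement is the canonical bundle formula over a curve.

\begin{theorem}\label{cbf}
\textup{(}see \cite{Kaw}, \cite{Amb}, \cite[Theorem 3.6]{FG2}\textup{)}
Let $g\colon Y\to C$ be a surjective morphism with connected fibers from a normal
projective variety to a smooth curve. Let $D\ge0$ be such that $K_Y+D\simq g^*A$ and
$(Y,D)$ is log canonical over the generic point of $C$. For $Q\in C$ put
$$
b_Q=1-\sup\{t\in\QQ\mid (Y,D+tg^*Q)\ \text{is sub-log canonical over }Q\}.
$$
Then $\deg A\ge\deg K_C+\sum_Qb_Q$. \qed
\end{theorem}

\begin{theorem}\label{mmp}
Let $(Y,\Gamma)$ be a $\QQ$-factorial dlt pair with rational coefficients.
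\begin{itemize}
\item[{\rm (i)}] \textup{(}\cite[Theorem 1.8]{Bir}\textup{)}
Suppose that $Y\to V$ is projective and birational, $V$ is normal, and
$K_Y+\Gamma\simq\Theta$ over $V$ with $\Theta$ effective and exceptional. Then a
$(K_Y+\Gamma)$-Minimal Model Program over $V$ terminates and contracts $\Theta$.
\item[{\rm (ii)}] \textup{(}\cite[Theorem 1.1]{HX}\textup{)}
Suppose that $Y\to U$ is a projective morphism of normal quasi-projective varieties,
that $(Y,\Gamma)$ has a good minimal model over a dense open set $U^0\subset U$, and
that every stratum of $\lfloor\Gamma\rfloor$ meets the preimage of $U^0$. Then
$(Y,\Gamma)$ has a good minimal model over $U$. \qed
\end{itemize}
\end{theorem}

\begin{theorem}\label{monodromy}
\textup{(}see \cite{Bea}\textup{)}
Let $\Delta$ be a smooth plane curve of degree $d\ge4$. If $d$ is even, the monodromy
group of the universal family acts on $H_1(\Delta,\FF_2)$ as the full symplectic group.
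If $d$ is odd, it acts as the full orthogonal group of a quadratic form $q$ whose polar
form is the intersection form. \qed
\end{theorem}

\subsection{Varieties of Fano type.}\label{fano}
A normal projective variety $W$ is of {\it Fano type} if there is a klt pair $(W,D_0)$
with $-(K_W+D_0)$ ample. A normal projective image of such a variety is again of Fano
type \cite[Corollary 5.2]{FG1}. Let $f\colon W\to S$ be surjective and $H$ ample on $S$.
For small rational $\varepsilon>0$ the divisor $-(K_W+D_0)-\varepsilon f^*H$ is ample.
Adding a general effective representative of it to $D_0$ makes $f$ a log Calabi--Yau
fibration of height $-K_S-\varepsilon H$.

\subsection{Brauer classes.}\label{brauer}
The generic fiber of a conic bundle $X\to S$ defines a class $\alpha\in\Br\CC(S)$ with
$2\alpha=0$, and $W$ splits $X$ exactly when $\alpha$ vanishes in $\Br\CC(W)$. If $X$ is
standard and $\Delta$ is smooth and irreducible, the only non-zero residue of $\alpha$ is
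the class $\eta\in H^1(\Delta,\FF_2)$ of the double cover formed by the components of the
singular fibers. We use the following standard facts \cite[Chapter 3]{CTS}.
\begin{itemize}
\item[(i)] The Brauer group of a regular integral scheme injects into that of its
function field. On a smooth variety its image consists of the classes without residues.
\item[(ii)] Under an extension of discrete valuation rings, a residue is restricted to the
new residue field and multiplied by the ramification index.
\item[(iii)] If a class on a smooth variety is ramified only along a smooth divisor, its
residue is an \'etale cover of that divisor. This cover is compatible with restriction to
smooth subvarieties transversal to the divisor.
\end{itemize}

\section{The local invariant $\mu_P$}
In this section $S$ is a smooth projective surface and $f\colon(W,D)\to S$ is a log
Calabi--Yau fibration of height $L$.

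\begin{definition}
Let $P\in S$. Consider those generic points $w$ of the scheme $f^{-1}(P)$ at which
$\OOO_{W,w}$ is regular of dimension two. We define $\mu_P$ as the least of the lengths of
$\OOO_{f^{-1}(P),w}$. If there is no such point, we put $\mu_P=\infty$.
\end{definition}

\begin{lemma}\label{node}
Suppose that $\alpha\in\Br\CC(S)$ vanishes in $\Br\CC(W)$. Let $\ell\subset S$ be a curve,
smooth at $P$, along which the residue of $\alpha$ is a double cover branched at $P$. Then
$\mu_P\ge2$.
\end{lemma}
\begin{proof}
If $\mu_P=1$, then $f$ is smooth at some point over $P$. Through this point there is an
\'etale local section of $f$ whose generic point lies in any prescribed dense open subset
of $W$. Choose an open subset on which $\alpha$ is defined and trivial. We find that $\alpha$
vanishes over $\Frac\OOO^h_{S,P}$. Then its residue vanishes over $\Frac\OOO^h_{\ell,P}$,
so the cover is not branched at $P$.
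\end{proof}

\subsection{Construction.}\label{curve}
By generic flatness, and generic smoothness applied to a log resolution, there is a dense
open set $S^0\subset S$ with the following property. The morphism $f$ is flat over $S^0$,
and the restriction of $(W,D)$ over any smooth curve germ in $S^0$ is a normal log canonical
pair.

Let $\nu\colon C\to S$ be an unramified morphism from a smooth projective curve whose image
meets $S^0$. Let $h\colon Y\to C$ be the normalization of a component of $W\times_SC$ which
dominates $C$. Then $Y\to W$ is finite and $\dim Y=\dim W-1$.

For a suitable integer $r>0$ there is a rational section $\omega$ of
$\OOO_W(rK_{W/S}-rf^*L)$ with divisor $-rD$. Over $S^0$ it restricts to a rational section
$\omega_Y$ of $\OOO_Y(rK_{Y/C}-rh^*\nu^*L)$. Put $D_Y=-\frac1r\dv(\omega_Y)$. Then
$$
K_Y+D_Y\simq h^*(K_C+\nu^*L),
$$
and over the generic point of $C$ the divisor $D_Y$ is effective and $(Y,D_Y)$ is log
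canonical.

\begin{lemma}\label{different}
Let $c\in C$ and $P=\nu(c)$. Let $G$ be a component of $h^*c$, and $\delta$ its coefficient in
$D_Y$. Then $\delta\ge0$. If $\delta<1$, then the multiplicity of $G$ in $h^*c$ is at least
$\mu_P$.
\end{lemma}
\begin{proof}
The generic point of $G$ maps to a point $w\in f^{-1}(P)$ of codimension two in $W$. The
strict henselization $Z=\Spec\OOO^{sh}_{W,w}$ is a normal excellent surface germ. Choose
parameters $x,y\in\OOO^h_{S,P}$ so that the branch $(C,c)$ is given by $x=0$. The germ of $Y$
along $G$ is the normalization of a component $\Gamma$ of $\dv(x)\subset Z$. This component
has multiplicity one, since its generic point lies over $S^0$.

The Poincar\'e residue of $\omega\cdot(dx\wedge dy/x)^r$ along $\Gamma$ is
$\pm\omega_Y\cdot(dy)^r$. Thus $\delta$ is a coefficient of the different
(cf.\ \cite[Section 4.1]{Kol13}), and we compute it on the minimal resolution
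$\rho\colon Z'\to Z$. Write
$$
\rho^*(K_Z+D)=K_{Z'}+\Theta,\qquad \rho^*\dv(x)=\Gamma'+R,
$$
where $\Gamma'$ is the proper transform of $\Gamma$. We have $\Theta\ge0$, because $\rho$ is
minimal and $D\ge0$. The divisor $R$ is effective and {\it integral}, and its support contains
all exceptional curves. By adjunction on $Z'$,
$$
\delta=(\Theta\cdot\Gamma')+(R\cdot\Gamma')+\gamma,
$$
where the integer $\gamma\ge0$ is the order of the conductor of $\Gamma'$. Hence $\delta\ge0$.

Suppose that $\delta<1$. Then $\gamma=0$ and $R$ is disjoint from $\Gamma'$. Since $\Gamma'$
meets $\rho^{-1}(w)$, it follows that $Z$ is regular and that $\dv(x)=\Gamma$ is a regular
curve. So $w$ is a generic point of $f^{-1}(P)$, and the multiplicity of $G$ in $h^*c$ is the
length of $\OOO_Z/(x,y)$. This is at least $\mu_P$.
\end{proof}

\begin{theorem}\label{key}
Let $\sigma\colon\tilde S\to S$ be the blow-up of a finite set $\Sigma$, with exceptional curves
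$E_P$. Then the divisor
$$
\sigma^*L-\sum_{P\in\Sigma}\Bigl(1-\frac1{\mu_P}\Bigr)E_P
$$
is pseudo-effective.
\end{theorem}
\begin{proof}
It suffices to show that this divisor has non-negative degree on a general member $C$ of any
very ample system on $\tilde S$. Such a curve is smooth and transversal to all $E_P$, so
$\nu=\sigma|_C$ is unramified. Apply \ref{curve}. By Lemma~\ref{different}, $D_Y\ge0$.

Let $Y\stackrel{g}{\to}C'\to C$ be the Stein factorization. Denote by $n$ the degree of
$C'\to C$, and by $e_Q$ its ramification index at $Q\in C'$. Theorem~\ref{cbf} and the Hurwitz
formula give
$$
n(\sigma^*L\cdot C)\ge\sum_{Q\in C'}(e_Q-1+b_Q). \leqno(*)
$$
Take a component of $g^*Q$, with multiplicity $m$ in $g^*Q$ and coefficient $\delta$ in $D_Y$.
Then $b_Q\ge1-(1-\delta)/m$. In particular, all terms in $(*)$ are non-negative.

Now let $Q$ lie over a point $c\in C\cap E_P$. If $\delta\ge1$, then $e_Q-1+b_Q\ge e_Q$. If
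$\delta<1$, then $e_Qm\ge\mu_P$ by Lemma~\ref{different}, so that
$$
e_Q-1+b_Q\ge e_Q-\frac1m\ge e_Q\Bigl(1-\frac1{\mu_P}\Bigr).
$$
The indices $e_Q$ over $c$ add up to $n$, and there are $(E_P\cdot C)$ such points $c$.
Substituting in $(*)$ and dividing by $n$, we get the required inequality.
\end{proof}

\begin{corollary}
Let $W$ be a variety of Fano type, of any dimension, and $f\colon W\to\PP^2$ a surjective
morphism. Then the points of $\PP^2$ near which $f$ has no holomorphic section all lie on one
curve of degree at most $10$.
\end{corollary}
\begin{proof}
It is enough to treat a finite set $\Sigma$ of such points. They have $\mu_P\ge2$. By \ref{fano}
we may take $\deg L<3$. So by Theorem~\ref{key} there is, for some $m$, a curve of degree less
than $6m$ with multiplicity at least $m$ along $\Sigma$. Let $s$ be the least degree of a curve
through $\Sigma$. Chudnovsky's inequality \cite[Proposition 3.1]{HH} says that a curve with these
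multiplicities has degree at least $m(s+1)/2$. Thus $s<11$.
\end{proof}

\begin{example}
Let $g_1,g_2$ be general ternary forms of degree $2k$. Consider the conic bundle
$y_0^2=g_1y_1^2+g_2y_2^2$ over $\PP^2$, and put $\Sigma=\{g_1=g_2=0\}$. Let $H$ be a line. The
divisor $2k\sigma^*H-\sum E_P$ is nef. So by Lemma~\ref{node} and Theorem~\ref{key}, every log
Calabi--Yau fibration splitting this conic bundle has $\deg L\ge k=\frac14\deg\Delta$. The double
plane branched along $g_1=0$ gives equality. Hence the coefficient $1-1/\mu_P$ cannot be improved
for $\mu_P=2$.
\end{example}

\section{Auxiliary lemmas}
Theorem~\ref{key} needs $D$ to be effective over the points of $\Sigma$. We first show that it is
enough to control $D$ in codimension one on the base.

\begin{lemma}\label{extension}
Let $f\colon W\to U$ be a projective surjective morphism of normal quasi-projective varieties, with
Stein factorization $W\to T\to U$. Let $(W,D)$ be a sub-pair with $K_W+D\simq f^*A$. Assume that
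\begin{itemize}
\item[{\rm (i)}] over a dense open set $U^0\subset U$, it is crepant birational to a log canonical
pair $(V,D_V)$ with $D_V\ge0$, projective over $U^0$;
\item[{\rm (ii)}] every prime divisor of $T$ is dominated by a prime divisor of $W$ whose coefficient
in $D$ is non-negative.
\end{itemize}
Then $(W,D)$ is crepant birational over $U$ to a pair $(W',D')$, projective over $U$, with $D'\ge0$.
\end{lemma}
\begin{proof}
Take a projective log resolution $Y\to W$ which dominates $V$ over $U^0$, and let $D_Y$ be the crepant
pull-back of $D$. Let $\Gamma$ be the part of $D_Y$ formed by the components which dominate $U$ and have
positive coefficient. By (i), its coefficients are at most $1$. After blowing up the strata of
$\lfloor\Gamma\rfloor$ which do not dominate $U$, we may assume that there are none. Put
$\Theta=\Gamma-D_Y$, so that $K_Y+\Gamma\simq\Theta$ over $U$.

After shrinking $U^0$, the divisor $\Theta$ is effective and exceptional over $V$. By
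Theorem~\ref{mmp}(i), $(Y,\Gamma)$ has a minimal model over $U^0$ on which the log canonical divisor is
relatively $\QQ$-linearly trivial. By Theorem~\ref{mmp}(ii), it has a good minimal model $(W',\Gamma')$
over $U$. Let $\Theta'$ and $D'=\Gamma'-\Theta'$ be the push-forwards of $\Theta$ and $D_Y$. Since
$K_Y+D_Y$ comes from $U$, the sub-pair $(W',D')$ is crepant birational to $(W,D)$. It remains to show
that $\Theta'\le0$.

The divisor $\Theta'$ is semiample over $T$. On the generic fiber over $T$ it is effective of Iitaka
dimension zero, hence zero. Therefore it defines a contraction $h\colon W'\to Z$ with $Z\to T$
birational, and $\Theta'=h^*\Theta_Z$ for a $\QQ$-Cartier divisor $\Theta_Z$ which is ample over $T$.

Let $F\subset T$ be a prime divisor, and let $G$ be a divisor over $F$ as in (ii). The coefficient of $G$
in $\Theta$ is non-positive. On a common resolution of $Y$ and $W'$, the pull-back of $\Theta'$ is at most
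the pull-back of $\Theta$, because $W'$ is a minimal model. As $Z\to T$ is an isomorphism over the generic
point of $F$, the coefficient of $F$ in $\Theta_Z$ is non-positive. So the push-forward of $-\Theta_Z$ to
$T$ is effective. The negativity lemma \cite[Lemma 3.39]{KM} gives $\Theta_Z\le0$.
\end{proof}

Next we show that the height is preserved under specialization.

\begin{lemma}\label{special}
Let $S$ be a smooth projective surface, $(B,0)$ a smooth pointed curve, and $U=S\times B$. Suppose we are
given an algebraic family of log Calabi--Yau fibrations over $S$ of height $L$, parametrized by
$B\setminus\{0\}$, with total space $\mathcal W$. Let $\alpha\in\Br\CC(U)$ be unramified along
$U_0=S\times\{0\}$, with restriction $\alpha_0\in\Br\CC(S)$. If $\alpha$ vanishes in $\Br\CC(\mathcal W)$,
then there is a log Calabi--Yau fibration $W_0\to S$ of height $L$ such that $\alpha_0$ vanishes in
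$\Br\CC(W_0)$.
\end{lemma}
\begin{proof}
We may shrink $B$ and replace it by finite covers. In particular, we assume that the divisor $0$ is
principal. By semistable reduction \cite[Theorem 7.17]{KM}, there is a projective morphism $g\colon Y\to U$
with the following properties. The variety $Y$ is smooth and is a log resolution of the given family over
$B\setminus\{0\}$. The divisor $Y_0=g^*U_0$ is reduced. The crepant pull-back of the boundary extends to a
divisor $D_Y$ such that
$$
K_Y+D_Y\simq g^*\mathrm{pr}_S^*(K_S+L),
$$
and the union of $Y_0$ and the support of $D_Y$ has simple normal crossings.

Let $Y\to T\to U$ be the Stein factorization. For a prime divisor $F\subset T$ over $U_0$, let $c_F$ be the
largest coefficient in $D_Y$ of a component of $Y_0$ dominating $F$. Adding a multiple of $Y_0$ to $D_Y$, we
arrange that $\min_Fc_F=0$. Fix $F_0$ with $c_{F_0}=0$. Then $(Y,D_Y+Y_0)$ is sub-log canonical over the
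generic point of $F_0$.

Condition (ii) of Lemma~\ref{extension} holds over $U_0$ by this normalization. Elsewhere it holds because
the boundary on $\mathcal W$ is effective. We obtain a crepant model $g'\colon(W',D')\to U$ with $D'\ge0$.
The pair $(W',D'+g'^*U_0)$ is log canonical over the generic point of $F_0$. Hence a component $G$ of
$g'^*U_0$ which dominates $F_0$ has coefficient exactly one in $D'+g'^*U_0$. Let $W_0$ be the normalization
of $G$. Adjunction \cite[Section 4.1]{Kol13} gives
$$
K_{W_0}+D_0=(K_{W'}+D'+g'^*U_0)|_{W_0},\qquad D_0\ge0,
$$
and $(W_0,D_0)$ is log canonical over the generic point of $S$. Thus $W_0\to S$ is a log Calabi--Yau
fibration of height $L$.

Finally, $\alpha$ pulls back to a class in $\Br\OOO_{W',G}$, which is zero by \ref{brauer}(i). Its
restriction to the residue field $\CC(W_0)$ is the image of $\alpha_0$.
\end{proof}

\subsection{Construction.}\label{lines}
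Let $d\ge6$ and let $\Delta_0=\ell_1+\dots+\ell_d\subset\PP^2$ be a union of lines in general position. Its
nodes are the edges of the complete graph on $d$ vertices. Remove from this graph a perfect matching if $d$
is even, and a cycle of length $d$ if $d$ is odd. Let $\Sigma$ be the set of the remaining nodes. Every line
contains $r$ points of $\Sigma$, where $r=d-2$ or $r=d-3$ respectively. Thus
$$
r\ \text{is even},\qquad r\ge d/2,\qquad |\Sigma|=dr/2.
$$
Let $\Delta_t$ be a general pencil through $\Delta_0$. For small $t\ne0$, each node $P$ gives a vanishing cycle
$\delta_P$ on $\Delta_t$. These cycles are pairwise disjoint, and they are non-zero in $H_1(\Delta_t,\FF_2)$
because no single edge disconnects the complete graph.

\begin{lemma}\label{orbit}
Every orbit of the monodromy group of plane curves of degree $d$ on $H^1(\Delta_t,\FF_2)\setminus\{0\}$ contains
a class $\eta$ with $\eta(\delta_P)=1$ for all $P\in\Sigma$.
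\end{lemma}
\begin{proof}
Identify $H^1$ with $H_1$ by the intersection form. As $r$ is even, $\Sigma$ is a cycle modulo $2$ in the dual
graph of $\Delta_0$. It lifts to a class $\eta$ with $(\eta\cdot\delta_P)=1$ for $P\in\Sigma$ and
$(\eta\cdot\delta_P)=0$ for the other nodes. If $d$ is even there is only one orbit, by Theorem~\ref{monodromy}.

If $d$ is odd, Witt's theorem shows that there are two orbits, distinguished by the value of $q$. Take a node
$P\notin\Sigma$. The transvection along $\delta_P$ preserves $q$, so $q(\delta_P)=1$ and
$q(\eta+\delta_P)=q(\eta)+1$. Both $\eta$ and $\eta+\delta_P$ have the required property, and they lie in
different orbits.
\end{proof}

\section{The main result}
\begin{theorem}\label{main}
Let $\Delta\subset\PP^2$ be a very general curve of degree $d\ge6$, and let $X\to\PP^2$ be any standard conic bundle
with discriminant $\Delta$. Let $f\colon(W,D)\to\PP^2$ be a log Calabi--Yau fibration of height $L$ which splits $X$.
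Then
$$
4\deg L\ge d.
$$
Equivalently, $K_W+D\simq f^*\OOO(a)$ with $4a\ge\deg(4K_{\PP^2}+\Delta)$.
\end{theorem}

Taking $L=-K_{\PP^2}$, and using \ref{fano}, we get the answer to Question~\ref{question}.

\begin{corollary}\label{answer}
Let $X$ be as in Theorem~\textup{\ref{main}}. Let $W$ be a normal projective variety with a rational map
$W\dashrightarrow X$ such that the induced map to $\PP^2$ is a surjective morphism.
\begin{itemize}
\item[{\rm (i)}] If $d\ge12$, then $W$ is not of Fano type.
\item[{\rm (ii)}] If $d\ge13$, then there is no log canonical pair $(W,D)$ with $K_W+D\simq0$.
\end{itemize}
This applies, for all $n$ at once, to every model over $\PP^2$ of $X\times\PP^n$ or of a generically finite cover of
it. \qed
\end{corollary}

The next consequence depends only on the generic fiber. It covers curves of genus one, K3 surfaces, and torsors under
abelian varieties of any dimension.

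\begin{corollary}\label{hodge}
Let $X$ be as in Theorem~\textup{\ref{main}}. Let $f\colon W\to\PP^2$ be a surjective morphism with connected fibers
from a smooth projective variety which splits $X$. Suppose that the generic fiber is birational to a projective variety
with canonical singularities and torsion canonical class. Then for all sufficiently divisible $m$,
$$
\deg\bigl(f_*\omega_{W/\PP^2}^{\otimes m}\bigr)^{\vee\vee}\ge md/4.
$$
\end{corollary}
\begin{proof}
Write $K_{W/\PP^2}\simq f^*L+N$ with $N$ effective on the generic fiber. Moving pull-backs of curves between the two
terms, we arrange the following for every irreducible curve $F\subset\PP^2$: the least coefficient in $N$ of a divisor
dominating $F$ is zero. The sheaf in question is then $\OOO(mL)$ for sufficiently divisible $m$. Now apply
Lemma~\ref{extension} to $(W,-N)$, and Theorem~\ref{main} to the resulting pair.
\end{proof}

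Two examples show that the hypotheses of the theorem are needed.

\begin{example}
(cf.\ \cite[Example 20]{Kol})
Let $g_2,g_k,g_{2k-2}$ be general ternary forms of the indicated degrees, $k\ge3$. The conic bundle
$$
y_0^2=g_2y_1^2+2g_ky_1y_2+g_{2k-2}y_2^2
$$
has smooth discriminant of degree $2k$. It is split by the double plane branched along $g_2=0$, whose height has degree
$1$. So the theorem does not hold for every smooth $\Delta$.
\end{example}

\begin{example}
(\cite[Example 4]{Kol})
If $A$ is sufficiently ample on $X$, then $W=\PP_X(\OOO\oplus\OOO(A))$ has an effective anticanonical divisor. So
condition (ii) of Definition~\ref{def} cannot be dropped.
\end{example}

\subsection{Proof of Theorem \ref{main}.}
Let $\mathcal R$ be the space of pairs $(\Delta,\eta)$, where $\Delta$ is a smooth plane curve of degree $d$ and
$0\ne\eta\in H^1(\Delta,\FF_2)$. It is a finite \'etale cover of the space of smooth curves, and its components
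correspond to the monodromy orbits.

Consider all the data $(X,W,D,L,W\dashrightarrow X)$ with smooth discriminant of degree $d$ and with $4\deg L<d$. Each
is defined over a finitely generated field, so they fall into countably many algebraic families, with $\deg L$ constant
in each. It suffices to show that none of these families dominates a component of $\mathcal R$. Suppose that one
dominates the component $\mathcal R'$.

Take a general pencil $\Delta_t$ as in \ref{lines}. By Lemma~\ref{orbit}, for small $t\ne0$ there is a class $\eta$ with
$(\Delta_t,\eta)\in\mathcal R'$ and $\eta(\delta_P)=1$ for all $P\in\Sigma$. These equalities persist when $\eta$ is
continued over the punctured disc. The continuation is a branch of an algebraic curve in $\mathcal R'$. Since the pencil
is general, a finite cover of a dense open part of this curve lifts to our family. We obtain a smooth pointed curve
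$(B,0)$, a non-constant function $t$ on $B$ with $t(0)=0$, and a family of data $(X_b,W_b,D_b)$ over $B\setminus\{0\}$.
The discriminant of $X_b$ is $\Delta_{t(b)}$, and for $b$ near $0$ its double cover is non-trivial on each $\delta_P$,
$P\in\Sigma$.

Put $U=\PP^2\times B$ and $U_0=\PP^2\times\{0\}$. Let $\mathcal C\subset U$ be the surface swept out by the curves
$\Delta_{t(b)}$. The conic bundles $X_b$ define a class $\alpha\in\Br\CC(U)$ of order two. After shrinking $B$, it is
unramified outside $\mathcal C\cup U_0$. Replace $B$ by a double cover ramified at $0$. By \ref{brauer}(ii), $\alpha$
becomes unramified along $U_0$. Let $\alpha_0\in\Br\CC(\PP^2)$ be its restriction.

Let $\mathcal C^0$ be the complement in $\mathcal C$ of the nodes of $\Delta_0$. It is smooth over $B$, hence transversal
to $U_0$. By \ref{brauer}(iii), the residue of $\alpha$ is an \'etale double cover of $\mathcal C^0$, and its restriction to
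$\ell_i\cap\mathcal C^0$ is the residue of $\alpha_0$ along $\ell_i$. A small loop on $\ell_i$ around a node $P$ is homotopic
in $\mathcal C^0$ to $\delta_P$. Therefore the residue of $\alpha_0$ along $\ell_i$ is branched at every point of
$\Sigma\cap\ell_i$.

By Lemma~\ref{special}, $\alpha_0$ vanishes on a log Calabi--Yau fibration $W_0\to\PP^2$ of height $L$. By Lemma~\ref{node},
this fibration has $\mu_P\ge2$ for all $P\in\Sigma$. So $\sigma^*L-\frac12\sum E_P$ is pseudo-effective by Theorem~\ref{key}.

Let $H$ be a line, and let $\tilde\ell_i$ be the proper transform of $\ell_i$. The divisor
$$
N=r\sigma^*H-\sum_{P\in\Sigma}E_P\simq\frac12\sum_i\tilde\ell_i+\Bigl(r-\frac d2\Bigr)\sigma^*H
$$
is nef, because $(N\cdot\tilde\ell_i)=0$ and $r\ge d/2$. Hence
$$
0\le\Bigl(\sigma^*L-\frac12\sum E_P\Bigr)\cdot N=r\deg L-\frac{dr}4 .
$$
This contradicts $4\deg L<d$ and proves the theorem. \qed

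\medskip
In Corollary~\ref{answer} the model $\PP^2$ of the base is fixed. We end with an example where it can be arbitrary. Let
$S\to\PP^3$ be the double cover branched along a general sextic, and let $H=-K_S$ be the pull-back of a plane. Then
$\operatorname{Pic}S$ is generated by $H$. By a theorem of Pukhlikov \cite[Theorem 2(ii)]{Puk}, the pair $(S,\frac1nG)$ is
canonical for every $n\ge1$ and every $G\in|nH|$. For general quadratic forms $q_1,q_2$ on $\PP^3$, consider the conic bundle
$X\to S$ given by
$$
y_0^2=q_1y_1^2+q_2y_2^2 .
$$
The fourfold $X$ is smooth, and it is rationally connected by \cite{GHS}. Here $4K_S+\Delta\sim0$.

\begin{theorem}\label{solid}
Let $S'$ be any normal projective variety birational to $S$, and let $f\colon W\to S'$ be a surjective morphism from a normal
projective variety of any dimension. If the induced map $W\dashrightarrow S$ factors rationally through $X$, then $W$ is not of
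Fano type.
\end{theorem}
\begin{proof}
Suppose that $(W,D_0)$ is klt and $A=-(K_W+D_0)$ is ample. By \ref{fano}, $S'$ is of Fano type, so no positive multiple of
$K_{S'}$ is effective.

We claim that $S\dashrightarrow S'$ contracts no prime divisor $G\in|nH|$. On a common resolution $\tilde S$, the divisor
$K_{\tilde S}+\frac1n\tilde G$ is $\QQ$-linearly equivalent to an effective one, since $(S,\frac1nG)$ is canonical and
$K_S+\frac1nG\simq0$. If $G$ were contracted, the push-forward of this divisor to $S'$ would be $K_{S'}$, which is impossible.
Hence there is an open set $S^0\subset S$, with complement of codimension at least two, which is also open in $S'$. Put
$W^0=f^{-1}(S^0)$.

Let $H_W$ be the closure in $W$ of the pull-back to $W^0$ of a member of $|H|$. For $m$ large and divisible, the sheaf
$\OOO_W(mA-H_W)$ is generated by global sections. Let $D_1$ be the divisor of a general section on $W^0$. Then
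$D=D_0+\frac1mD_1$ is a klt boundary on $W^0$, and
$$
K_{W^0}+D\simq f^*(K_S+L),\qquad L=(1-1/m)H.
$$
Choose a normal projective compactification of $W^0$ over $S$, and extend $D$ so that this equivalence is preserved. Both
conditions of Lemma~\ref{extension} hold, because $S\setminus S^0$ contains no divisor. We obtain a log Calabi--Yau fibration
over $S$ of height $L$ which splits $X$.

Restrict it over a general surface $R\in|H|$. By Bertini's theorem and adjunction, we get a log Calabi--Yau fibration over $R$
of height $L|_R$ which splits $X|_R$. The curves $q_1=0$ and $q_2=0$ meet transversally in $8$ points of $R$. The residue of the
Brauer class along the first curve is the double cover defined by $q_2$, so it is branched at these points. By Lemma~\ref{node}
and Theorem~\ref{key}, the divisor $\sigma^*L|_R-\frac12\sum E_P$ is pseudo-effective on the blow-up of these points. The divisor
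$2\sigma^*H|_R-\sum E_P$ is nef, being the class of a free pencil. Since $(H|_R)^2=2$, the intersection number of the two is
$4(1-1/m)-4<0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{Kol13}

\bibitem[Amb]{Amb} F.~Ambro, {\it Shokurov's boundary property}, J. Differential Geom. {\bf 67} (2004), 229--255.

\bibitem[Bea]{Bea} A.~Beauville, {\it Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections
compl\`etes}, Lecture Notes in Math. {\bf 1194}, Springer, 1986, 8--18.

\bibitem[Bir]{Bir} C.~Birkar, {\it Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES {\bf 115} (2012),
325--368.

\bibitem[CG]{CG} P.~Cascini, Y.~Gongyo, {\it On the anti-canonical ring and varieties of Fano type}, arXiv:1306.4689.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene, A.~N.~Skorobogatov, {\it The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[DJR]{DJR} J.~Diller, L.~Ji, E.~Riedl, {\it Nonexistence of degree two rational multisections of conic bundles over the
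plane}, arXiv:2609.00185.

\bibitem[FG1]{FG1} O.~Fujino, Y.~Gongyo, {\it On canonical bundle formulas and subadjunctions}, Michigan Math. J. {\bf 61} (2012),
255--264.

\bibitem[FG2]{FG2} O.~Fujino, Y.~Gongyo, {\it On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier {\bf 64}
(2014), 1721--1735.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, {\it Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf 16}
(2003), 57--67.

\bibitem[HX]{HX} C.~D.~Hacon, C.~Xu, {\it Existence of log canonical closures}, Invent. Math. {\bf 192} (2013), 161--195.

\bibitem[HH]{HH} B.~Harbourne, C.~Huneke, {\it Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. {\bf 28A} (2013),
247--266.

\bibitem[HKT]{HKT} B.~Hassett, A.~Kresch, Yu.~Tschinkel, {\it Stable rationality and conic bundles}, Math. Ann. {\bf 365} (2016),
1201--1217.

\bibitem[Kaw]{Kaw} Y.~Kawamata, {\it Subadjunction of log canonical divisors, II}, Amer. J. Math. {\bf 120} (1998), 893--899.

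\bibitem[Kol13]{Kol13} J.~Koll\'ar, {\it Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol17]{Kol} J.~Koll\'ar, {\it Conic bundles that are not birational to numerical Calabi--Yau pairs}, \'Epijournal G\'eom.
Alg\'ebrique {\bf 1} (2017), Article 1.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kry]{Kry} I.~Krylov, {\it Rationally connected non-Fano type varieties}, arXiv:1406.3752.

\bibitem[MP]{MP} S.~Mori, Yu.~Prokhorov, {\it On $\QQ$-conic bundles}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 315--369.

\bibitem[Pro]{Pro} Yu.~G.~Prokhorov, {\it On extremal contractions from threefolds to surfaces: the case of one non-Gorenstein
point}, Contemp. Math. {\bf 207}, Amer. Math. Soc., 1997.

\bibitem[Puk]{Puk} A.~V.~Pukhlikov, {\it Birational geometry of Fano direct products}, Izv. Math. {\bf 69} (2005), 1225--1255.

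\bibitem[Sar]{Sar} V.~G.~Sarkisov, {\it Birational automorphisms of conic bundles}, Math. USSR Izv. {\bf 17} (1981), 177--202.

\end{thebibliography}

\end{document}
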